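# Sharp connectivity bounds for 2-linkages in digraphs of independence number 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** A digraph is **unilaterally 2-linked** if any two disjoint pairs of vertices can be joined by disjoint directed paths, each running in either direction. Bang-Jensen, Chen, Cheng and Yan showed that this holds for 16-strong digraphs of independence number at most 2 and for 6-strong co-bipartite digraphs. They asked whether 5 suffices in the co-bipartite case. We prove that every 5-strong digraph of independence number at most 2 is unilaterally 2-linked, and that the direction of one path may even be prescribed. We also prove that every 7-strong digraph of independence number at most 2 is 2-linked. Neither 5 nor 7 can be lowered, even for arbitrarily large co-bipartite digraphs.

**Keywords:** Unilateral linkages; 2-linked digraph; independence number; co-bipartite digraph; local connectivity

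## 1 Introduction

For standard terminology we refer to [2]. A digraph is **$k$-linked** if, for all distinct vertices $s_1,\dots,s_k,t_1,\dots,t_k$, it has disjoint paths $P_1,\dots,P_k$ such that $P_i$ goes from $s_i$ to $t_i$. It is **unilaterally $k$-linked** if this holds when each $P_i$ is also allowed to go from $t_i$ to $s_i$. The latter notion is due to Bang-Jensen, Chen, Cheng and Yan [3].

In general, high connectivity forces neither property, even for $k=2$ [5, 3]. This changes when the **independence number** $\alpha(D)$, the largest size of a set of pairwise nonadjacent vertices, is bounded. The digraphs with $\alpha(D)=1$ are the **semicomplete** ones. Those with $\alpha(D)\le2$ include the **co-bipartite** digraphs, whose vertices can be covered by two semicomplete subdigraphs. The closest earlier results are the following.

- **(A)** Bang-Jensen [1] showed that 5-strong semicomplete digraphs are 2-linked, and that 5 is optimal.
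- **(B)** Chen, Bang-Jensen, Yan and Zhou [4] showed that 6-strong split digraphs are 2-linked.
- **(C)** Bang-Jensen, Chen, Cheng and Yan [3] showed that 16-strong digraphs with $\alpha\le2$ and 6-strong co-bipartite digraphs are unilaterally 2-linked. They gave a 4-strong co-bipartite digraph on eight vertices which is not, and asked about 5-strong co-bipartite digraphs [3, Problem 6.1].
- **(D)** Zhou and Gao [6] confirmed two conjectures of [3] by showing that every $\lceil 2\cdot10^8a^5\log^2(a+1)\,k\rceil$-strong digraph with $\alpha\le a$ is $k$-linked.

We determine the exact bounds for two pairs and independence number 2.

**Theorem 1.1.** *Let $D$ be a 5-strong digraph with $\alpha(D)\le2$, and let $s_1,t_1,s_2,t_2$ be distinct vertices. Then some $(s_1,t_1)$-path is disjoint from an $(s_2,t_2)$-path or from a $(t_2,s_2)$-path. In particular, $D$ is unilaterally 2-linked.*

**Theorem 1.2.** *Every 7-strong digraph $D$ with $\alpha(D)\le2$ is 2-linked.*

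Theorem 1.1 lowers both bounds in (C) to 5 and answers the question there. Both theorems are optimal for co-bipartite digraphs of every large order (Proposition 4.1 and Theorem 5.2).

We use several ideas from earlier work. Examining the first and last points where one path family meets the other follows [1, 4]. From [3] we take the two cliques formed by the non-neighbours of a terminal pair, the compression of path segments to arcs, and the use of a directed 4-cycle as an obstruction.

Section 2 fixes notation. Section 3 develops the structure of a counterexample to a local version of Theorem 1.1. Theorems 1.1 and 1.2 are proved in Sections 4 and 5, each followed by its extremal construction. Section 6 contains open problems.

## 2 Preliminaries

We write $u\to v$, and say that $u$ **dominates** $v$, if $uv$ is an arc. The subpath of $P$ from $u$ to $v$ is $P[u,v]$. Walks are concatenated by juxtaposition and are often identified with their vertex sets. An **$X$–$Y$ walk** starts in $X$ and ends in $Y$. A **clique** is a set of pairwise adjacent vertices. A vertex is **anticomplete** to a set if it is adjacent to no vertex of that set. If $\alpha(D)\le2$, then the non-neighbours of any vertex form a clique.

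A path $v_1\dots v_r$ is **minimal** if there is no arc $v_iv_j$ with $j>i+1$. So if two non-consecutive vertices of a minimal path are adjacent, the later one dominates the earlier one. In particular, a subpath which has at least three vertices and lies in a clique induces a strong digraph.

Apart from Menger's theorem, the proofs of Theorems 1.1 and 1.2 need only the following result.

**Theorem 2.1** (Bang-Jensen [1]). *Let $s,t,s',t'$ be distinct vertices of a semicomplete digraph $T$. Suppose there are three internally disjoint $(s,t)$-paths in $T-\{s',t'\}$ and two internally disjoint $(s',t')$-paths in $T-\{s,t\}$. Then some $(s,t)$-path is disjoint from some $(s',t')$-path.*

## 3 Three paths crossed in both directions

By Menger's theorem, Theorem 1.1 follows from the next statement with $(s,t)=(s_2,t_2)$.

**Theorem 3.1.** *Let $s_1,t_1,s,t$ be distinct vertices of a digraph $D$ with $\alpha(D)\le2$. Suppose that $D-\{s,t\}$ has three internally disjoint $(s_1,t_1)$-paths. Suppose also that $D-\{s_1,t_1\}$ has three internally disjoint $(s,t)$-paths and three internally disjoint $(t,s)$-paths. Then some $(s_1,t_1)$-path is disjoint from an $(s,t)$-path or from a $(t,s)$-path.*

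Until the end of its proof in Section 4, let $D$ be a counterexample, and put $H=D-\{s_1,t_1,s,t\}$. A walk in $H$ from $N^+(s_1)$ to $N^-(t_1)$ is **red**. A walk from $s$ to $t$ or from $t$ to $s$, with all internal vertices in $H$, is **blue**. Thus

$$\text{every red walk meets every blue walk.}\tag{1}$$

Clearly $s_1t_1$ is not an arc, $s$ and $t$ are nonadjacent, and every red walk has at least three vertices. Fix three disjoint minimal red paths $P_1,P_2,P_3$, where $P_i$ goes from $x_i$ to $y_i$, and let $\Pi=P_1\cup P_2\cup P_3$. A **link** is a path in $H$ between two vertices of $\Pi$ with no internal vertex in $\Pi$. A single arc may be a link.

For $v\in P_i$, consider paths between $v$ and $s$ or $t$ whose internal vertices lie in $H$ and which avoid both paths $P_j$ with $j\ne i$. We put $v$ in

- $A_i$ if there is such a path from $s$ to $v$, and in $B_i$ if there is one from $v$ to $t$;
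- $A_i'$ if there is such a path from $t$ to $v$, and in $B_i'$ if there is one from $v$ to $s$.

The **gaps** are $G_i=P_i\setminus(A_i\cup B_i)$ and $G_i'=P_i\setminus(A_i'\cup B_i')$. Let $A=A_1\cup A_2\cup A_3$, define $B,G,A',B',G'$ in the same way, and set
$$K=\Pi\setminus(B\cup A'),\qquad L=\Pi\setminus(A\cup B').$$

There are two symmetries. **Swapping** $s$ and $t$ exchanges primed and unprimed sets, and exchanges $K$ and $L$. Hence each lemma below also has a primed version. **Reversing** all arcs, while exchanging $s_1$ and $t_1$, exchanges $A$ with $B'$, $B$ with $A'$ and $G$ with $G'$. It fixes $K$ and $L$.

**Lemma 3.2.**

- (a) *Every $A$–$B$ walk in $H$ meets each of $P_1,P_2,P_3$. In particular, no link goes from $A$ to $B$. The path $P_i$ consists of the disjoint, possibly empty, segments $B_i,G_i,A_i$ in this order.*
- (b) *If $A_i\neq\emptyset$ and $B_j\ne\emptyset$, then $y_i$ and $x_j$ are nonadjacent.*
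- (c) *$K$ and $L$ are cliques. A vertex of $G$ either lies in $K\cap B'$ and dominates $s$, or lies in $L\cap A'$ and is dominated by $t$. A vertex of $G'$ either lies in $K\cap A$ and is dominated by $s$, or lies in $L\cap B$ and dominates $t$.*
- (d) *If $G_i$ and $G_i'$ are both nonempty, then they are single vertices, consecutive on $P_i$. Both lie in $K$ if $G_i$ comes first, and both lie in $L$ otherwise.*

*Proof.* (a) An $A$–$B$ walk extends to a blue walk which meets no further path $P_i$, so (1) applies. By definition $B_i$ is an initial segment and $A_i$ is a final segment of $P_i$.

(b) The arc $y_ix_j$ would contradict (a), and $x_jy_i$ would be a red path with two vertices.

(c) The vertex $t$ is anticomplete to $K$, and $s$ is anticomplete to $L$. Every vertex $v$ of $H$ is adjacent to $s$ or $t$. For $v\in G$ the only possibilities are $v\to s$ and $t\to v$, which give $v\in K\cap B'$ and $v\in L\cap A'$, respectively. The statement for $G'$ follows by swapping.

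(d) The two gaps are disjoint by (c). After swapping, assume that $G_i$ comes first. Then $G_i\subseteq B_i'$ and $G_i'\subseteq A_i$, so both lie in $K$. Let $u\in G_i$ and $v\in G_i'$. The arc $vu$ would put $u$ in $A_i$, so $u\to v$. By minimality, $v$ is the successor of $u$. ∎

On a blue $(s,t)$-path, the first vertex in $\Pi$ lies in $A$ and the last lies in $B$. So in each of three fixed internally disjoint blue $(s,t)$-paths we can choose an $A$–$B$ subpath with no internal vertex in $A\cup B$. We call these three disjoint subpaths the **crossings**. The three **primed crossings** are chosen in the same way from $(t,s)$-paths. By Lemma 3.2(a), every crossing meets $G$. Hence $|G|\ge3$, and likewise $|G'|\ge3$.

The **trace** of a crossing $R$ from $A_i$ to $B_j$ is $A_i\cup R\cup B_j$. Since $R$ extends to a blue walk which meets $\Pi$ only inside this set,

$$\text{every red walk contained in }\Pi\text{ meets the trace of every crossing.}\tag{2}$$

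Let $\{i,j,k\}=[3]$. A crossing has **type $(i,k,j)$** if it goes from $A_i$ to $B_j$ and has no internal vertex on $P_i\cup P_j$. A crossing which avoids $G_i\cup G_j$ has type $(i,k,j)$ or $(j,k,i)$.

**Lemma 3.3.** *Suppose exactly $w\ge1$ crossings have type $(i,k,j)$. Let $M=p_1\dots p_n$ be the shortest subpath of $P_k$ containing all their vertices on $P_k$.*

- (a) *No crossing has type $(j,k,i)$.*
- (b) *No link goes from $A_j\cup A_k$ to $M$, or from $M$ to $B_i\cup B_k$.*
- (c) *Let $w\ge2$. Every vertex of $G_k$ up to and including $p_1$ is anticomplete to $A_j\cup A_k$. Every vertex of $G_k$ from $p_n$ onwards is anticomplete to $B_i\cup B_k$.*
- (d) *If $w=3$, then $A_j\cup A_k=\emptyset$ or $B_i\cup B_k=\emptyset$.*

*Proof.* (a) Given crossings of both types, we can pass from one of them to the other along $P_k$. This gives an $A$–$B$ walk which misses $P_i$ or $P_j$.

(b) Every vertex of $M$ can be reached from $A_i$ avoiding $P_j$, and can reach $B_j$ avoiding $P_i$. Now apply Lemma 3.2(a).

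(c) Let $p\in G_k$ be at or before $p_1$, and let $a\in A_j\cup A_k$. As $p$ reaches $B_j$ avoiding $P_i$, the arc $ap$ is absent. If $p\to a$, then there is a red walk inside $P_k[x_k,p_1]\cup A_j\cup A_k$. It misses the trace of a crossing of type $(i,k,j)$ not containing $p_1$, contrary to (2). The second statement is symmetric.

(d) Otherwise choose $y\in\{y_j,y_k\}\cap A$ and $x\in\{x_i,x_k\}\cap B$. They are nonadjacent, so by (b) each $p\in M$ satisfies $x\to p$ or $p\to y$. By (c), we have $x\to p_1$ and $p_n\to y$, while $p_1$ does not dominate $y$. Hence $xp_hp_{h+1}y$ is a red path for some $h$. It misses the trace of a crossing containing neither $p_h$ nor $p_{h+1}$. ∎

**Lemma 3.4.** *Let $\Sigma=P_i\cup P_j$ with $i\ne j$, and let $C$ be a clique. There are no three disjoint paths in $H$, each of which meets $\Sigma$ only in $C$ and extends to a blue $(s,t)$-walk by adding only vertices outside $\Sigma$.*

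*Proof.* Suppose $R_1,R_2,R_3$ are such paths. Let $U$ be the set of vertices of $H-\Sigma$ which can be reached from $s$ through $H-\Sigma$. Let $U^*$ be the set of those which can reach $t$ through $H-\Sigma$. By (1), $U\cap U^*=\emptyset$.

Each $R_h$ has a subpath from a vertex of $\Sigma$ with an in-neighbour in $U\cup\{s\}$ to a vertex of $\Sigma$ with an out-neighbour in $U^*\cup\{t\}$. Replace $R_h$ by a shortest such subpath. It then avoids $U\cup U^*$.

Define a digraph $T$ on $(C\cap\Sigma)\cup\{s_1,t_1,s,t\}$ as follows. Keep the arcs inside $C\cap\Sigma$. The vertices of $T$ cut the paths $s_1P_it_1$, $s_1P_jt_1$, $R_1,R_2,R_3$ into pieces; represent each piece by an arc. Add arcs from $s$ to the first vertex of each $R_h$, and from its last vertex to $t$. Finally add all arcs entering $s$ or $s_1$ and all arcs leaving $t$ or $t_1$.

Now $T$ is semicomplete, and Theorem 2.1 gives disjoint $(s,t)$- and $(s_1,t_1)$-paths in $T$. They use no arc of the last kind. The interiors of the pieces are disjoint from each other and from $U\cup U^*$. So we may expand the pieces, route the arc leaving $s$ through $U$, and route the arc entering $t$ through $U^*$. The result contradicts (1). ∎

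## 4 Unilateral 2-linkages in digraphs of independence number 2

*Proof of Theorem 3.1.* After swapping, we may assume that at least as many of $G_1,G_2,G_3$ as of $G_1',G_2',G_3'$ are empty. There are three cases.

**Case 1.** *Two of $G_1,G_2,G_3$ are empty.*

By Lemma 3.3(a), we may assume that $G_1=G_3=\emptyset$ and that all crossings have type $(1,2,3)$. Then $|G_2|\ge3$, so $G_2'=\emptyset$. Swapping and reversing together exchange $A$ and $B$. Hence, by Lemma 3.3(d) and after exchanging the indices 1 and 3 if necessary, we may assume that $A_2=A_3=\emptyset$. Thus $P_3=B_3$ and $y_2\in G_2$.

The primed crossings $Z_1,Z_2,Z_3$ meet $P_2$ only in their ends. Therefore, by Lemma 3.2(a),

$$\text{no }Z_h\text{ has a subpath from }A_1\text{ to }P_3.\tag{3}$$

**Claim 4.1.** $y_2\in L\cap A'$.

*Proof.* Otherwise $P_2=B_2'$ and $G_2\subseteq K$. Let $r\in A_1$ be the first vertex of any crossing. It has a link to $B_2'$, so $r\notin A'$. Hence $r\in K$ and $A_1'\subseteq A_1$.

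Each $Z_h$ ends on $P_2$, and by (3) it does not start in $A_1'$. So it meets $G_1'$, and $|G_1'|\ge3$. If $r\in B_1'$, then the last vertex of $G_1'$ lies in $A_1$ and hence in $K$. It then dominates $r$ and belongs to $B_1'$, which is impossible. Thus $r\in G_1'$ and $s\to r$. Now the three crossings contradict Lemma 3.4 for $P_1\cup P_2$ and $K$. ∎

By Lemma 3.3(c), $y_2$ is anticomplete to $B_1\cup B_2$. This set therefore avoids $L$, so $B_1\cup B_2\subseteq B'$. It follows that $G_1'\cup A_1'\subseteq A_1$ and $A_2'\subseteq G_2\cap L$. By (3), on each $Z_h$ all vertices of $P_3$ come before all vertices of $P_1$. Hence $P_3\setminus B_3'$ meets every $Z_h$. This segment lies in $L$ and has at least three vertices, so it is strong. It therefore equals $A_3'$ or $G_3'$.

Suppose it equals $A_3'$. Then every $Z_h$ has type $(3,1,2)$ and meets $P_1$ only in $G_1'\subseteq K$. Its last vertex is reached by a link from $A_1$, so it is not in $B$. That vertex thus lies in $G_2\cap K$ and dominates $s$. This contradicts the primed Lemma 3.4 for $P_1\cup P_2$ and $K$.

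So $P_3\setminus B_3'=G_3'$. Each $Z_h$ then begins with a link from a vertex $m_h\in A_2'$ to a vertex $\ell_h\in G_3'$, where $t\to m_h$ and $\ell_h\to t$. If all $Z_h$ end on $P_1$, we contradict the primed Lemma 3.4 for $P_2\cup P_3$ and $L$. So at least one ends on $P_2$.

Let $q_h$ be the last vertex along $Z_h$ which lies on $P_1$. If $Z_h$ ends on $P_1$, then $q_h\in B_1'$. Otherwise $q_h\in G_1'$, $s\to q_h$, and $Z_h$ ends with a link from $q_h$ to a vertex $d_h\in B_2'$. Whenever $Z_b$ ends on $P_2$ and $a\in[3]$, we have the blue walk
$$W_{b,a}=s\,Z_b[q_b,d_b]\,P_2[d_b,m_a]\,Z_a[m_a,\ell_a]\,t .$$

**Claim 4.2.** $B_1'=\emptyset$.

*Proof.* Let $q=q_b$ be the latest of $q_1,q_2,q_3$ on $P_1$. Then $q\in G_1'$, so $Z_b$ ends on $P_2$. Both $x_1$ and $q$ reach $B_2'$ avoiding $P_3$, so neither is dominated by $y_2\in A'$. Also $x_1y_2$ is not an arc, since red paths have at least three vertices.

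Suppose $q\to y_2$. Let $\ell$ be the earliest of $\ell_1,\ell_2,\ell_3$ on $P_3$, and choose $a$ with $\ell_a\ne\ell$ and $m_a\ne y_2$. The vertices $\ell,y_2\in L$ are adjacent. If $\ell\to y_2$, then the red path $P_3[x_3,\ell]\,y_2$ misses $W_{b,a}$. If $y_2\to\ell$, then the blue path $sqy_2\ell t$ misses the red path $P_2[x_2,m_a]\,Z_a[m_a,\ell_a]\,P_3[\ell_a,y_3]$.

Hence $y_2$ is anticomplete to $\{x_1,q\}$, so $x_1$ and $q$ are adjacent. At least two vertices precede $q$ on $P_1$, so $q\to x_1$. As $q\notin B_1'$, we get $x_1\notin B_1'$. ∎

Thus every $Z_h$ ends on $P_2$. Let $e_h$ be the earliest vertex of $P_3$ which lies on $Z_h$, and let $f_h$ be the latest vertex of $P_1$ which lies on $Z_h$. Choose $a$ with $e_a$ latest on $P_3$, choose $b$ with $f_b$ earliest on $P_1$, and let $c\notin\{a,b\}$. The red path $P_3[x_3,e_c]\,Z_c[e_c,f_c]\,P_1[f_c,y_1]$ misses $W_{b,a}$, contrary to (1).

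**Case 2.** *Exactly one of $G_1,G_2,G_3$ is empty.*

We may assume $G_1=\emptyset$ and $|G_2|\ge2$. Then $G_2'=\emptyset$, and the other four gaps are nonempty. By Lemma 3.2(d), after swapping and exchanging the indices 1 and 2 if necessary, $G_3=\{u\}$ and $G_3'=\{v\}$, where $uv$ is an arc of $P_3$ and $u,v\in K$. Thus $B_3'=B_3\cup\{u\}$ and $A_3=A_3'\cup\{v\}$. This situation is preserved by reversing and exchanging the indices 1 and 2. That is the symmetry used in this case.

At least two crossings avoid $u$, and all such crossings have the same type. Suppose it is $(1,2,3)$. By Lemma 3.3(c), their earliest vertex on $P_2$ is nonadjacent to $v$. So it is not in $K$, and it lies in $A'$. But it reaches $B_3\subseteq B'$ avoiding $P_1$, a contradiction.

So the type is $(3,2,1)$. One of these crossings starts in $A_3\setminus\{v\}=A_3'$, and its next vertex in $\Pi$ lies in $G_2\cap A'_2$. Hence $A_3'\ne\emptyset$ and $A_2\subseteq A_2'$. By symmetry, the primed crossings avoiding $v$ have type $(2,1,3)$, $B_3\ne\emptyset$, and $B_1'\subseteq B_1$. In particular,
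$$K\cap P_1\subseteq A_1\cap G_1',\qquad K\cap P_2\subseteq B_2'.$$

Suppose a crossing passes through $u$, and consider its preceding vertex in $\Pi$. This vertex is not in $B$. Since it has a link to $u$, it is in neither $A'$ nor $A_3$. So it belongs to $K\cap(P_1\cup P_2)$.

**Claim 4.3.** $K$ *meets* $P_1\cup P_2$.

*Proof.* Otherwise no crossing contains $u$, and by symmetry no primed crossing contains $v$. As $B_3$ and $A_3'$ are nonempty, Lemma 3.3(d) and its primed version show that $A_1,A_2,B_1',B_2'$ are empty. So $P_1\cup P_2\subseteq L$. Then $P_1$ is strong, so $P_1=G_1'$ and all its vertices dominate $t$. The three crossings contradict Lemma 3.4 for $P_1\cup P_2$ and $L$. ∎

By symmetry, assume that $K$ meets $P_1$. Then the last vertex of $G_1'$ lies in $A_1$ and hence in $K$. By the primed Lemma 3.3(c), it is anticomplete to $B_2'$. Therefore $K\cap P_2=\emptyset$ and $G_2\subseteq L\cap A'$.

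As $A_1$ and $B_3$ are nonempty, Lemma 3.3(d) shows that exactly two crossings $R_1,R_2$ have type $(3,2,1)$. The third crossing $R$ contains $u$. It thus begins with a link from a vertex $r\in A_1\cap G_1'$ to $u$, and $s\to r$.

Write $G_2=p_1\dots p_n$. Either $n=2$ and $G_2\subseteq R_1\cup R_2$, or $G_2$ is strong. In both cases every vertex of $G_2$ can be reached from $A_3$ avoiding $P_1$, and can reach $B_1$ avoiding $P_3$. So no link goes from $A_1$ to $G_2$, or from $G_2$ to $B_2\cup B_3$.

Since $x_3$ and $y_1$ are nonadjacent, each vertex of $G_2$ is therefore dominated by $x_3$ or dominates $y_1$. By Lemma 3.3(c), $p_1$ is nonadjacent to $y_1$, and $p_n$ is nonadjacent to $x_3$. Let $p$ be the first vertex of $G_2$ which dominates $y_1$. Its predecessor $p^-$ lies in $G_2$, and $x_3\to p^-$.

The red path $x_3P_2[p^-,y_2]$ meets the trace of $R$. This would fail if $R$ avoided $G_2$, because $R$ would then end in $B_2$. So $R$ meets $G_2$, ends in $B_1$, and has a vertex on $P_2[p^-,y_2]$.

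The last vertex of each crossing is reached by a link from $A'$, and it precedes $r$ on $P_1$. It therefore lies in $G_1'\cap B\subseteq L$ and dominates $t$. The red path $x_3p^-py_1$ meets the traces of $R_1$ and $R_2$, so we may assume $p^-\in R_1$ and $p\in R_2$. It also meets the blue path $sRt$, so $r=y_1$. Applying (1) to the blue path $t\,p\,R[y_1,u]\,s$, we see that

$$\text{neither }R_1\text{ nor }R\text{ has a subpath from a vertex of }P_2\text{ before }p\text{ to one after }p.\tag{4}$$

Since $R$ has a vertex after $p$ on $P_2$, its first vertex $p^*$ on $P_2$ lies after $p$.

Let $e$ be the earliest on $P_1$ of the last vertices of the three crossings. It is adjacent to $p_n$, as both are in $L$. A crossing containing neither $e$ nor $p_n$ extends to a blue walk which misses $P_1[x_1,e]\cup P_2[p_n,y_2]$. So $ep_n$ is not an arc, and $p_n\to e$.

Let $W$ be a blue walk which goes from $s$ to the start of $R_1$ avoiding $P_1\cup P_2$, follows $R_1$, and takes the arc to $t$. It meets the red path
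$$P^*=P_3[x_3,u]\,R[u,p^*]\,P_2[p^*,y_2].$$
Let $z$ be its first vertex on $P^*$. On $P^*$, this vertex is after $u$ and not after $p_n$. If $W$ met $P_2[x_2,p]$ before $z$, then $R_1$ would violate (4). Hence the blue walk $W[s,z]\,P^*[z,p_n]\,e\,t$ misses the red path $P_2[x_2,p]\,y_1$, contrary to (1).

**Case 3.** *No gap is empty.*

Now $G_i=\{g_i\}$ and $G_i'=\{g_i'\}$ for all $i$, and each crossing contains exactly one vertex of $G$. Let $R_i$ be the crossing through $g_i$, and let $R_i'$ be the primed crossing through $g_i'$.

**Claim 4.4.** *Suppose $R_k$ has type $(i,k,j)$, some crossing starts on $P_k$, and some crossing ends on $P_k$. Then $B_i=\emptyset$ or $A_j=\emptyset$. The primed version also holds.*

*Proof.* Otherwise $x_i$ and $y_j$ are nonadjacent, and Lemma 3.3(b) gives $x_i\to g_k$ or $g_k\to y_j$. In the first case, $x_iP_k[g_k,y_k]$ misses the trace of the crossing which ends on $P_k$. In the second, $P_k[x_k,g_k]y_j$ misses the trace of the crossing which starts on $P_k$. Both contradict (2). ∎

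By Lemma 3.2(d), after swapping and relabelling, $g_i$ precedes $g_i'$ and both lie in $K$ for $i=1,2$. We may also assume that $R_3$ has type $(1,3,2)$. The arc $g_1g_2'$ would give a red path missing the trace of $R_3$, so $g_2'\to g_1$. As $g_2'\in A_2$ and $g_1\in B_1'$, Lemma 3.3(b) shows that $R_1$ has type $(2,1,3)$ and $R_2'$ has type $(3,2,1)$.

Apply Claim 4.4 with $k=2$. Since $B_3$ and $A_1$ are nonempty, $R_2$ has type $(1,2,3)$. Moreover, $B_1=\emptyset$ or $A_3=\emptyset$.

No link goes from $A'$ to $g_1$ or $g_2$, so $R_1$ starts at $g_2'$ and $R_2$ starts at $g_1'$. The link $R_2[g_1',g_2]$ and the primed Lemma 3.3(b) force $R_1'$ to have type $(3,1,2)$. Thus $|A_3'|\ge2$ and $|B_3|\ge2$. Since $g_3$ and $g_3'$ are consecutive, $A_3$ and $B_3'$ are nonempty.

It follows that $B_1=\emptyset$, so $x_1=g_1$ and $B_1'=\{g_1\}$. Hence $R_2'$ ends at $g_1$, and $R_3'$ must have type $(1,3,2)$. The primed Claim 4.4 with $k=1$ gives $A_2'=\emptyset$, that is, $y_2=g_2'$. Now $g_1R_2[g_1',g_2]g_2'$ is a red path with all its vertices in $R_1\cup R_2$. It misses the blue path from which $R_3$ was chosen. This proves Theorem 3.1, and with it Theorem 1.1. ∎

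The eight-vertex example of [3] extends to all larger orders.

**Proposition 4.1.** *For every $n\ge8$, some 4-strong co-bipartite digraph of order $n$ is not unilaterally 2-linked.*

*Proof.* Take disjoint sets $T_1=\{s_1,t_1\}$, $T_2=\{s_2,t_2\}$, $X=\{x,x'\}$ and $Y=\{y,y'\}$. Put in all arcs in both directions between $T_1$ and $T_2$, inside $X$, and inside $Y$. Add all arcs from $T_1$ to $X$, from $X$ to $T_2$, from $T_2$ to $Y$ and from $Y$ to $T_1$, and add the cycle $xyx'y'x$. This digraph is 4-strong [3, Proposition 5.2].

Now add a clique $Z$ of $n-8$ vertices, with all arcs from $T_1\cup X$ to $Z$ and from $Z$ to $T_2\cup X$. Each new vertex has four old in-neighbours and four old out-neighbours, so the digraph stays 4-strong. It is covered by the cliques $\{s_1,s_2\}\cup X\cup Z$ and $\{t_1,t_2\}\cup Y$.

A path joining the two vertices of $T_1$ and avoiding $T_2$ uses an arc from $X$ to $Y$. A path joining the two vertices of $T_2$ and avoiding $T_1$ uses an arc from $Y$ to $X$. Any two such arcs share a vertex. ∎

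## 5 2-linkages in digraphs of independence number 2

The notation of Section 3 is no longer in force. We again prove a local statement.

**Theorem 5.1.** *Let $H$ be a digraph with $\alpha(H)\le2$, and let $X,Y,S,T\subseteq V(H)$. If $H$ has five disjoint $X$–$Y$ paths and five disjoint $S$–$T$ paths, then some $X$–$Y$ path is disjoint from some $S$–$T$ path.*

To deduce Theorem 1.2, note that the linkage is immediate if $s_1t_1$ or $s_2t_2$ is an arc. Otherwise delete the four terminals, and let $X,Y,S,T$ be what remains of $N^+(s_1),N^-(t_1),N^+(s_2),N^-(t_2)$. Menger's theorem supplies the two families of five paths.

*Proof.* Take a counterexample with as few vertices as possible. Call $X$–$Y$ walks **red** and $S$–$T$ walks **blue**. Let $P_1,\dots,P_5$ be disjoint minimal red paths, with $P_i$ going from $x_i$ to $y_i$. Let $Q_1,\dots,Q_5$ be disjoint blue paths. Every blue walk meets all $P_i$, and every red walk meets all $Q_j$. In particular, all these walks have at least five vertices.

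Every vertex $v$ lies on some $P_i$. Indeed, otherwise delete $v$. If $v$ was on some $Q_j$, repair $Q_j$ by adding an arc from its predecessor to its successor, or by putting the new end of $Q_j$ into $S$ or $T$. This gives a smaller counterexample. The **index** of a vertex of $P_i$ is $i$, and $\iota(R)$ denotes the set of indices occurring on a walk $R$.

An **entrance** is a walk $R$ which starts in $S$ and has $|\iota(R)|\le2$. An **exit** is a walk $R$ which ends in $T$ and has $|\iota(R)|\le2$. Let $F$ be the set of vertices on entrances, let $E$ be the set of vertices on exits, and put $\Gamma=V(H)\setminus(F\cup E)$. Then $F\cap E=\emptyset$, and no arc goes from $F$ to $E$. Each $P_i$ consists of its vertices in $E$, in $\Gamma$ and in $F$, in this order.

Let $I=\{i:y_i\in F\}$ and $J=\{j:x_j\in E\}$. All indices on entrances belong to $I$, and all indices on exits belong to $J$. For $i\in I$ and $j\in J$, the vertices $y_i$ and $x_j$ are nonadjacent, since $y_ix_j$ would go from $F$ to $E$ and $x_jy_i$ would be too short a red path.

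Let $x$ be the first vertex of a path $P_j$ meeting $T$, and let $y$ be the last vertex of a path $P_i$ meeting $S$. Then $x$ and $y$ are nonadjacent, $N^-(x)\subseteq E$ and $N^+(y)\subseteq F$. Thus $\Gamma$ is the union of
$$U=\{p\in\Gamma:x\to p\}\quad\text{and}\quad W=\{q\in\Gamma:q\to y\}.$$
As red paths have at least five vertices, $U\cap W=\emptyset$ and no arc goes from $U$ to $W$. So on any path inside $\Gamma$, the vertices of $W$ precede those of $U$. Also $y$ is anticomplete to $U$, and therefore

$$\text{every vertex of }U\text{ is adjacent to every }x_j\text{ with }j\in J.\tag{5}$$

Reversing all arcs, and exchanging $X$ with $Y$ and $S$ with $T$, exchanges $F$ with $E$, $I$ with $J$ and $U$ with $W$. We call this duality.

**Claim 5.1.** *At most two indices $c$ satisfy $c\notin J$ or $P_c\cap U\ne\emptyset$.*

*Proof.* Suppose three do. For each of them, let $r_c$ be the last vertex of $P_c$ in $\{x_c\}\cup N^+(x)$, and let $M_c$ be the part of $P_c$ after $r_c$. One of $r_cM_c$ and $xr_cM_c$ is a red path, so $|M_c|\ge3$. Since $M_c$ avoids $E$ and $N^+(x)$, the vertex $x$ is anticomplete to it. Hence the union $M$ of the three paths $M_c$ is a clique.

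Some $Q_j$ avoids $x$ and the three vertices $r_c$, so it meets $M$. Let its first vertex in $M$ lie on $M_a$ and its last on $M_b$, and let $m$ be the first vertex of $M_b$. The arc $my_a$ would give a red path with at most four vertices, so $y_a\to m$.

Follow $Q_j$ until it first meets $M$, follow $M_a$ to $y_a$, and take the arc $y_am$. Then follow $M_b$ to the last vertex of $Q_j$ in $M$, and finish along $Q_j$. This blue walk avoids $x$, $r_c$ and $M_c$ for one of the three indices $c$, a contradiction. ∎

By Claim 5.1 and duality, $|I|,|J|\ge3$, and each of $U,W$ meets at most two of the paths $P_i$. Where they exist, let $u_c$ be the last vertex of $U$ on $P_c$, and let $w_b$ be the first vertex of $W$ on $P_b$. Then
$$P_c[u_c,y_c]\subseteq F\cup\{u_c\},\qquad P_b[x_b,w_b]\subseteq E\cup\{w_b\}.$$
There are at most four vertices $u_c,w_b$, so some $Q_j$ avoids them all. It has a nonempty subpath $Z\subseteq\Gamma$ whose predecessor is in $F$ and whose successor is in $E$. Write $Z=Z_WZ_U$ with $Z_W\subseteq W$ and $Z_U\subseteq U$, where one part may be empty.

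**Claim 5.2.** $\iota(Z_U)\cap J=\emptyset$ *and* $\iota(Z_W)\cap I=\emptyset$.

*Proof.* Suppose $p\in Z_U$ has index $c\in J$. Then $x_c,p,u_c$ are distinct and occur in this order on $P_c$. By (5) and minimality, $u_c\to x_c$. This puts $u_c$ in $E$, a contradiction. The second statement is dual. ∎

Let $F_0$ be an entrance ending at the predecessor of $Z$, and let $E_0$ be an exit starting at its successor. Choose $l\in I\setminus\iota(F_0)$ and $k\in J\setminus\iota(E_0)$. Let $F_1$ be an entrance ending at $y_l$, and let $E_1$ be an exit starting at $x_k$. Each of the sets
$$I^*=\iota(F_0)\cap\iota(F_1),\qquad J^*=\iota(E_0)\cap\iota(E_1)$$
has at most one element.

We now vary the two halves of the blue walk $F_0ZE_0$ independently.

- The **left halves** are $L_0=F_0Z_W$ and the following walks $L(q)$. If $q\in Z_W$ has index $b$ and $y_l\to w_b$, then $L(q)$ follows $F_1$, then $P_b[w_b,q]$, then the rest of $Z_W$.
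- The **right halves** are $R_0=Z_UE_0$ and the following walks $R(p)$. If $p\in Z_U$ has index $c$ and $u_c\to x_k$, then $R(p)$ follows $Z_U$ up to $p$, then $P_c[p,u_c]$, then $E_1$.

Outside its entrance a left half lies in $W$, and outside its exit a right half lies in $U$. Any left half followed by any right half is a blue walk. Hence

$$\text{each index occurs on all left halves or on all right halves.}\tag{6}$$

By Claim 5.2, an index common to $R_0$ and $R(p)$ lies in $J^*$ or occurs on $Z_U$ at or before $p$. Dually, an index common to $L_0$ and $L(q)$ lies in $I^*$ or occurs on $Z_W$ at or after $q$.

**Claim 5.3.** *Let $p\in Z_U$ have index $c$. If the entrance of some left half avoids $P_c$, then $R(p)$ exists. Dually, let $q\in Z_W$ have index $b$. If the exit of some right half avoids $P_b$, then $L(q)$ exists.*

*Proof.* That left half followed by $R_0$ is a blue walk which avoids $x_k$ and $P_c[u_c,y_c]$. So $x_ku_c$ is not an arc, and $u_c\to x_k$ by (5). ∎

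Some index lies outside $\iota(F_0)\cup\iota(E_0)$. It occurs on $Z$, and by duality we may assume that it occurs on $Z_U$. Let $p_0$ be the first vertex of $Z_U$ whose index $c_0$ is not in $\iota(F_0)$. By Claim 5.3, $R(p_0)$ exists.

The set $\iota(F_0)\cup J^*\cup\{c_0\}$ has at most four elements and contains all indices common to $R_0$ and $R(p_0)$. By (6), an index outside this set occurs on $L_0$, and hence on $Z_W$. So there is a last vertex $q$ of $Z_W$ whose index $b$ is not in $J^*$. One of $E_0,E_1$ avoids $P_b$, and both are exits of right halves. Thus $L(q)$ exists.

Finally, let $p$ be the first vertex of $Z_U$ whose index $c$ is not in $I^*$. There is such a vertex, as $c_0\notin I^*$. One of $F_0,F_1$ avoids $P_c$, and both are entrances of left halves. Thus $R(p)$ exists.

The set $I^*\cup J^*\cup\{b,c\}$ has at most four elements. It contains all indices common to $L_0$ and $L(q)$, and all indices common to $R_0$ and $R(p)$. This contradicts (6). ∎

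We next show that 7 cannot be replaced by 6 in Theorem 1.2.

**Theorem 5.2.** *For every $n\ge28$, some 6-strong co-bipartite digraph of order $n$ is not 2-linked.*

*Proof.* For $m\ge7$, define a semicomplete digraph $H(m)$ with a vertex $c$ and layers
$$V_0=\{a,a'\},\qquad V_h=\{z_h\}\ \ (1\le h\le m),\qquad V_{m+1}=\{b,b'\}.$$
A vertex of $V_h$ dominates another vertex of $V_g$ exactly when $g\le h+1$. The vertex $c$ forms a 2-cycle with every other vertex. Put $S=\{z_1,\dots,z_4\}$ and $T=\{z_4,\dots,z_m\}$. Then

$$\text{in }H(m),\text{ every }S\text{–}V_{m+1}\text{ path meets every }V_0\text{–}T\text{ path.}\tag{7}$$

Indeed, if the first path avoids $c$, it contains all of $T$. If the second avoids $c$, it contains all of $S$.

Take disjoint copies $H_1$ of $H(7)$ and $H_2$ of $H(n-21)$. In $H_i$, denote the copies of $a,a',b,b',S,T$ by $a_i,a_i',b_i,b_i',S_i,T_i$. Join the two copies by the cycles
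$$C_a=a_1a_2a_1'a_2'a_1,\qquad C_b=b_1b_2b_1'b_2'b_1 .$$
Add vertices $s_1,t_1,s_2,t_2$. For $i=1,2$, add all arcs from $s_i$ to $S_i\cup\{t_{3-i}\}$ and from $T_{3-i}$ to $t_i$. Also add all possible arcs entering $s_i$ and all possible arcs leaving $t_i$.

The resulting digraph $D$ has $n$ vertices. The four terminals are adjacent to all other vertices, so $D$ is co-bipartite.

**Claim 5.4.** *$D$ is 6-strong.*

*Proof.* Let $(U,\Sigma,W)$ be a partition of $V(D)$ with $U,W\neq\emptyset$ and no arc from $U$ to $W$. We must show that $|\Sigma|\ge6$. We have $s_i\notin W$ and $t_i\notin U$, so each of the arcs $s_1t_2$ and $s_2t_1$ has an end in $\Sigma$. It remains to find four vertices of $\Sigma$ in $H_1\cup H_2$.

Suppose $H_i$ meets both $U$ and $W$. Then its vertex $c$ is in $\Sigma$. If $V_h$ is its highest layer meeting $U$, then $W$ meets only layers $V_g$ with $g\ge h+2$. So $z_{h+1}\in\Sigma$, $a_i,a_i'\notin W$ and $b_i,b_i'\notin U$. Two further vertices of $\Sigma$ are found as follows.

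- If $H_{3-i}$ also meets both sets, the same argument applies to it.
- If $H_{3-i}$ avoids $U$, the two arcs of $C_a$ leaving $H_i$ each have an end in $\Sigma$.
- If $H_{3-i}$ avoids $W$, the two arcs of $C_b$ entering $H_i$ each have an end in $\Sigma$.

Now suppose neither copy meets both sets. If one avoids $W$ and the other avoids $U$, then the four disjoint arcs from the former to the latter each have an end in $\Sigma$. If both avoid $W$, then some $t_i$ is in $W$, and $T_{3-i}\subseteq\Sigma$. If both avoid $U$, then some $s_i$ is in $U$, and $S_i\subseteq\Sigma$. ∎

**Claim 5.5.** *$D$ is not 2-linked.*

*Proof.* Suppose $P_1,P_2$ are disjoint, where $P_i$ is an $(s_i,t_i)$-path. The interior of $P_i$ goes from $S_i$ to $T_{3-i}$ inside $D-\{s_1,t_1,s_2,t_2\}$. So it uses an arc from $H_i$ to $H_{3-i}$.

In each of $C_a,C_b$, every arc from $H_1$ to $H_2$ shares a vertex with every arc from $H_2$ to $H_1$. Hence, for some $i$, all arcs of $P_i$ from $H_i$ to $H_{3-i}$ lie in $C_b$, and all arcs of $P_{3-i}$ from $H_{3-i}$ to $H_i$ lie in $C_a$.

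The first segment of $P_i$ in $H_i$ then goes from $S_i$ to $\{b_i,b_i'\}$. The last segment of $P_{3-i}$ in $H_i$ goes from $\{a_i,a_i'\}$ to $T_i$. These segments meet by (7), a contradiction. ∎

The two claims prove Theorem 5.2. ∎

## 6 Remarks and further open problems

Let $K_\alpha$ be the least $k$ such that every $k$-strong digraph of independence number at most $\alpha$ is 2-linked. Define $K^u_\alpha$ in the same way for unilateral 2-linkages. These numbers exist by (D). Our results say that
$$K_2^u=5\qquad\text{and}\qquad K_2=7,$$
and that the same values hold for co-bipartite digraphs. By (A), $K_1=5$.

Both proofs rely on the fact that every other vertex has a neighbour in any given nonadjacent pair, so they do not extend directly to $\alpha\ge3$.

**Problem 6.1.** Determine $K_3$ and $K_3^u$.

**Problem 6.2.** Is $K_\alpha\le2\alpha+3$ for every $\alpha$?
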